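\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\textup{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{\textsc{A short proof of topological recursion for Orlov--Scherbin tau functions with internal faces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonzom, Chapuy, Charbonnier and Garcia-Failde that the correlators of an Orlov--Scherbin tau function, with rational weight and both sets of times turned on, satisfy the topological recursion on an explicit rational curve.

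The correlators and the output of the recursion are shown to solve the same loop equations on the curve \emph{without} internal faces. These equations have only one solution, even when the disk and the cylinder are counted among the unknowns. On the side of the tau function, a single residue test gives rationality, the loop equations and the absence of extra poles. The case without internal faces is not assumed. The disk and cylinder formulas and the convergence of all the series come out of the proof.
\end{abstract}

\section{Introduction}

\subsection{Context}

Weighted Hurwitz numbers~\cite{GH} count branched coverings of the sphere with two prescribed ramification profiles, the other branch points being weighted through a function $G$. Their generating function is an Orlov--Scherbin tau function in two sets of times $\bp$ and $\bq$. For $\bp=0$, that is, without internal faces, its correlators satisfy the topological recursion (TR) of~\cite{EO}. This was shown by Alexandrov, Chapuy, Eynard and Harnad~\cite{ACEH} for polynomial $G$, and by Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{BDKS1,BDKS2} for a class that includes rational $G$.

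Bonzom, Chapuy, Charbonnier and Garcia-Failde~\cite{BCCG} removed the restriction $\bp=0$. They compute the disk and cylinder functions for polynomial $G$ by the slice decomposition of Albenque and Bouttier~\cite{AB}, pass to rational $G$ by an algebraic argument, and prove convergence by a combinatorial estimate. They then transport the theorem of~\cite{BDKS2} from $\bp=0$, using Rauch's formula and the variation of the recursion kernel. A variational strategy is also used for refined TR in~\cite{CDO}.

An independent proof, valid for more general weights, appeared simultaneously in~\cite{BDKS3}. It develops a recursion for correlators with boundaries of both colours, derives loop equations from it, and then excludes unwanted poles. A later and more conceptual approach to TR for weighted Hurwitz numbers~\cite{ABDKS2} rests on the $x$--$y$ swap theorem~\cite{ABDKS1} and its logarithmic extension.

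\subsection{Overview}

We prove the main theorem of~\cite{BCCG} (Theorem~\ref{thm:main} below) without using any of these results. Besides the genus expansion that defines the model, we import two standard facts, neither of which involves $G$: the recursion solves the abstract loop equations (Theorem~\ref{thm:loop}), and the boson--fermion correspondence~\eqref{eq:BF}.

The proof has three parts. Section~\ref{sec:proof} writes loop equations on the curve at $\bp=0$ and shows, in a few lines, that they have at most one solution. Section~\ref{sec:curve} checks them for the output of TR, by a change of local coordinate. Section~\ref{sec:tau} checks them for the tau function. The simplification comes from two observations, which I have not found used in this way elsewhere.
\begin{itemize}
\item Order by order in $\bp$, the loop equations also determine the disk and the cylinder. So the spectral curve only has to be verified, and no planar enumeration or variational formula is needed.
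\item The $k$-th moment of a correlator is the residue at $0$ of $X_0^k\alpha_k$, for a form $\alpha_k$ polynomial in $k$. The residues of the same expression at the other points of the sphere visibly vanish. This one fact gives both the loop equations and the location of the poles.
\end{itemize}

The tools themselves are borrowed. Expanding around $\bp=0$ at fixed $x$ is the idea of~\cite{BCCG}, after~\cite{EO}. The uniqueness lemma adapts the argument of~\cite{BEO,BS}. Describing a deformed curve by constraints on a fixed one is in the spirit of Kontsevich and Soibelman~\cite{KS}; see also~\cite{CNST}. The operator computation in Lemma~\ref{lem:moments}, and the passage from polynomiality in $k$ to rationality and loop equations, follow the method of~\cite{BDKS1,BDKS2,BDKS3}. Here it is applied to one boundary only, so no sums over graphs occur.

We do not recover the bijective meaning of the curve found in~\cite{BCCG}, and we do not treat the rational-exponential variant sketched in its last appendix.

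\subsection{Definition of the model}

Fix $m,r\ge0$ with $M=m+r\ge1$, let $I=\{0,\dots,m-1\}$ and $J=\{m,\dots,M-1\}$, and put
\[
G(y)=\frac{\prod_{i\in I}(1+u_iy)}{\prod_{j\in J}(1+u_jy)}.
\]
Write $s_\lambda$ for the Schur function in power-sum variables and $c(\Box)$ for the content of a box. The tau function and its genus expansion are
\[
\tau=\sum_\lambda t^{|\lambda|}\,s_\lambda(\bp/\hbar)\,s_\lambda(\bq/\hbar)\prod_{\Box\in\lambda}G(\hbar\, c(\Box))
=\exp\sum_{g\ge0}\hbar^{2g-2}F_g .
\]
The second equality is the Riemann--Hurwitz formula for the connected coverings counted by $\log\tau$, see~\cite{GH}. Each monomial in $\bp$ has a coefficient in $F_g$ that is polynomial in $\bq,\bu,t$. For fixed $D_1,D_2\ge1$, the correlators are
\[
W_{g,n}(x_1,\dots,x_n)=\nabla_{x_1}\cdots\nabla_{x_n}F_g\Big|_{\substack{p_k=0,\ k>D_1\\ q_k=0,\ k>D_2}},
\qquad \nabla_x=\sum_{k\ge1}k\,x^{-k-1}\partial_{p_k}.
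\]

\noindent{\bf Notation.} We set $\bar x=1/x$, $P(x)=\sum_kp_kx^k$, $Q(z)=\sum_kq_kz^k$ and $\mathbb N=\{0,1,\dots\}$. For a rational function $f(z)$, we write $[f]^<$ for its polar part at $0$ and $\{f\}^\ge$ for its polynomial part at $\infty$. Quantities of genus $-1$ are zero.

\section{Main result}

\subsection{The spectral curve}

The curve of~\cite{BCCG} is built from Laurent polynomials $A^{(c)}=\sum_{k=0}^{D_2}A^{(c)}_kz^k$ and $B^{(c)}=1+\sum_{k=1}^{D_1}B_k^{(c)}z^{-k}$, for $c\in I\cup J$. Put
\[
X_+=\prod_{i\in I}A^{(i)},\qquad X_-=z\prod_{j\in J}A^{(j)},\qquad X=\frac{X_+}{X_-},\qquad
X^\vee=tz\,\frac{\prod_{i\in I}B^{(i)}}{\prod_{j\in J}B^{(j)}}.
\]

\begin{defn}[Spectral curve]
The $A^{(c)}_k,B^{(c)}_k$ are the power series in $t$ determined by
\begin{equation}\label{eq:system}
A^{(c)}=1+u_c\Big\{\frac{Q(X^\vee)}{B^{(c)}}\Big\}^{\ge},\qquad
B^{(c)}=1+u_c\Big[\frac{P(X)}{A^{(c)}}\Big]^{<}.
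\end{equation}
The spectral curve is $(X,Y)$, where $Y=H/X$ and $H=(A^{(c)}B^{(c)}-1)/u_c$.
\end{defn}

Multiplying the two equations by $B^{(c)}$ and $A^{(c)}$ respectively gives
\begin{equation}\label{eq:H}
H=Q(X^\vee)+O(1/z)\quad(z\to\infty),\qquad H=P(X)+O(1)\quad(z\to0).
\end{equation}
These conditions determine the Laurent polynomial $H$, so it does not depend on $c$. Hence
\begin{equation}\label{eq:GH}
1+u_cH=A^{(c)}B^{(c)}\ \text{ for all }c,\qquad XX^\vee=t\,G(H).
\end{equation}

\subsection{Discussion on ramification points}\label{sec:discussion}

Replacing $(t,p_k,z,x)$ by $(1,t^kp_k,tz,x/t)$ preserves the system~\eqref{eq:system}, the form $Y\dd X$ and the forms $W_{g,n}\,\dd x_1\cdots\dd x_n$. So taking $t\neq0$ small with $\bp$ bounded amounts to taking $t=1$ with $\bp$ small. For $t=1$ and $\bp=0$ we have
\[
A^{(c)}=1+u_cQ,\qquad B^{(c)}=1,\qquad H=Q,\qquad X=X_0\coloneqq G(Q(z))/z .
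\]
The Jacobian of~\eqref{eq:system} is unipotent at this point. The implicit function theorem therefore extends this solution uniquely to small $\bp$, holomorphically in $(\bp,\bq,\bu)$. Since $A_k^{(c)}=O(t^k)$, the rescaled power series solution starts from the same point, so the two coincide.

The function $X_0$ behaves like $z^\kappa$ at infinity, where $\kappa=(m-r)D_2-1$. The Wronskian
\[
\Delta=X_+'X_--X_+X_-'
\]
has degree at most $\nu$, where $\nu=MD_2$ if $\kappa\ne0$ and $\nu=MD_2-1$ if $\kappa=0$. Let $\Delta_0$ be its value at $t=1$, $\bp=0$. The roots of $\Delta_0$ are the \emph{initial ramification points}. They are nonzero, since $\Delta_0(0)=-1$.

\begin{defn}[Analytic assumptions]
The parameters are complex, the $u_c$ and $q_{D_2}$ are nonzero, $\Delta_0$ has $\nu$ distinct roots $a_1,\dots,a_\nu$, and $Q'(a_i)\neq0$ for all $i$.
\end{defn}

These are the conditions that~\cite{BCCG} places on $\bq$ and $\bu$. That paper works with $MD_2$ roots, and we allow $\kappa=0$ as well. Its other assumptions only ask that $t$ and the $z_j$ be small.

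A common root of $X_+$ and $X_-$ would be a multiple root of $\Delta$. At any other point, the order of $\Delta$ is the ramification index of $X\colon\PP\to\PP$ minus one. So for $t=1$ and small $\bp$, the finite ramification points of $X$ are simple, and they are the roots $b_i=a_i+O(\bp)$ of $\Delta$. Moreover $H'(b_i)\ne0$. The points $b_i$ and the local involutions $\sigma_i$ of $X$ around them depend holomorphically on $(\bp,\bq,\bu)$.

\subsection{Main statement, topological recursion}

Let $\omega_{0,1}=Y\dd X$ and $\omega_{0,2}=\dd z_1\dd z_2/(z_1-z_2)^2$. For a set $L$ of $n$ variables, put
\[
\Omega_g(z,z';L)=\omega_{g-1,n+2}(z,z',L)+\sum_{\substack{h+h'=g\\ C\sqcup C'=L}}\omega_{h,1+|C|}(z,C)\,\omega_{h',1+|C'|}(z',C'),
\]
and let $\Omega^\circ_g$ be the same expression without the terms containing $\omega_{0,1}$. The topological recursion defines the remaining forms by
\begin{equation}\label{eq:TR}
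\omega_{g,n+1}(z_0,L)=\sum_{i=1}^\nu\Res_{z=b_i}\
\frac{\frac12\int_{\sigma_i(z)}^z\omega_{0,2}(z_0,\cdot)}{\omega_{0,1}(z)-\omega_{0,1}(\sigma_i(z))}\ \Omega^\circ_g(z,\sigma_i(z);L).
\end{equation}

\begin{thm}[{Main theorem of~\cite{BCCG}}]\label{thm:main}
Under the analytic assumptions, let $t\ne0$ and $z_1,\dots,z_n$ be small, and put $x_j=X(z_j)$. Then for all $g\ge0$ and $n\ge1$ the series $W_{g,n}$ converges absolutely, and
\begin{equation}\label{eq:main}
\Big(W_{g,n}(x_1,\dots,x_n)+\delta_{g,0}\delta_{n,1}\frac{P(x_1)}{x_1}+\frac{\delta_{g,0}\delta_{n,2}}{(x_1-x_2)^2}\Big)\dd x_1\cdots\dd x_n=\omega_{g,n}(z_1,\dots,z_n).
\end{equation}
In particular, for $2g-2+n>0$ the left-hand side extends to a meromorphic $n$-differential on $\PP$ with poles only at the $b_i$. The required smallness is independent of $(g,n)$ and locally uniform in $(\bp,\bq,\bu)$.
\end{thm}

The cases $(g,n)=(0,1)$ and $(0,2)$ are the disk and cylinder formulas of~\cite{BCCG}.

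\section{Loop equations and proof of topological recursion}\label{sec:proof}

From now on $t=1$ and $\bp$ is small.

\subsection{Reduction to an identity of formal series}

The denominator in~\eqref{eq:TR} is $(H(z)-H(\sigma_i(z)))\,\Delta\,\dd z/(X_+X_-)$. Its inverse is $(z-b_i)^{-2}/\dd z$ times a function holomorphic in $z$ near $b_i$ and in the parameters. By induction, for $2g-2+n>0$ the form $\omega_{g,n}$ is a linear combination of products of forms $\dd z_j/(z_j-b_i)^k$ with $k\ge2$, and the coefficients are holomorphic in $(\bp,\bq,\bu)$.

Since $X$ has a simple pole at $0$, it has a local inverse $Z(x)$ there. Let $\widetilde W_{g,n}$ be the function that makes~\eqref{eq:main} true when put in place of $W_{g,n}$. It is holomorphic in $(\bp,\bar x_1,\dots,\bar x_n)$ on a polydisc whose radii are independent of $(g,n)$ and locally uniform in $(\bq,\bu)$, and it vanishes at $\bar x_1=0$. For $(g,n)=(0,1)$ this is~\eqref{eq:H}. For $(0,2)$ it holds because $\bar x$ is a local coordinate at $z=0$.

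It is thus enough to prove that $W_{g,n}$ is the Taylor series of $\widetilde W_{g,n}$. Convergence then follows.

The coefficients of both series are continuous in $\bu$, and the analytic assumptions are open conditions. So \emph{we may assume that the $u_c$ are distinct}. The polynomials $1+u_cQ$ then have no common roots. They have no multiple roots either, since such a root would be a common zero of $\Delta_0$ and $Q'$. Hence the zeros and poles of $X_0$ in $\C$ are simple, and $X_0(a_i)\ne0,\infty$.

For $e\in\PP\setminus\{0\}$, define
\[
\gamma_e=\begin{cases}-1&\text{if $e\ne\infty$ is a pole of $X_0$,}\\ -1/\kappa&\text{if $e=\infty$ and $\kappa\neq0$,}\\ 1&\text{otherwise,}\end{cases}
\]
and fix a branch of $X_0^{\gamma_e}$ near $e$. Then
\begin{equation}\label{eq:coord}
X_0^{\gamma_e}\text{ is holomorphic at $e$, and is a local coordinate there unless $e$ is one of the $a_i$.}
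\end{equation}
For $e=\infty$ and $\kappa=0$, this holds because $\deg\Delta_0=MD_2-1$.

\subsection{The loop equations have at most one solution}

Let $\sigma_i^0$ be the involution $\sigma_i$ at $\bp=0$. We use two vector spaces of rational functions:
\begin{align*}
\cL&=\{f\in\C(z):\ f+f\circ\sigma^0_i\text{ is holomorphic at $a_i$ for every $i$}\},\\
\cP&=\{f\in\cL:\ f\,\dd X_0/X_0\text{ has no pole on }\PP\setminus\{0,a_1,\dots,a_\nu\}\}.
\end{align*}
The substitution $x=X_0(z)$ identifies $\C((\bar x))$ with $\C((z))$, so we regard $\cL$ and $\cP$ as subspaces of $\C((\bar x))$.

Consider any family of series $W_{g,n}\in\bar x_1\,\C[[p_1,\dots,p_{D_1},\bar x_1,\dots,\bar x_n]]$. For $n\ge0$ and $L=\{x_1,\dots,x_n\}$, set
\begin{align*}
U_g(x;L)&=x\,W_{g,n+1}(x,L)+\delta_{g,0}\delta_{n,0}\,P(x)+\delta_{g,0}\delta_{n,1}\sum_{k\ge1}k\,x^kx_1^{-k-1},\\
V_g(x;L)&=x^2\,W_{g-1,n+2}(x,x,L)+\sum_{\substack{h+h'=g\\ C\sqcup C'=L}}U_h(x;C)\,U_{h'}(x;C').
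\end{align*}
A \emph{coefficient} of $U_g$ or $V_g$ will mean the coefficient of a monomial in $\bp,\bar x_1,\dots,\bar x_n$. It lies in $\C((\bar x))$.

\begin{defn}[Loop equations]\label{def:loop}
The family \emph{solves the loop equations} if
\begin{enumerate}
\item[(i)] $U_0(x;\emptyset)=Q(z)$ at $\bp=0$;
\item[(ii)] all other coefficients of the $U_g(x;L)$ lie in $\cP$;
\item[(iii)] all coefficients of the $V_g(x;L)$ lie in $\cL$.
\end{enumerate}
\end{defn}

\begin{lem}[Uniqueness]\label{lem:unique}
At most one family solves the loop equations.
\end{lem}
\begin{proof}
Suppose that two solutions differ, and mark the second with primes. Among the nonzero coefficients of the series $(U_g-U'_g)(x;L)$, choose one, $f$, whose monomial $\mathfrak m$ makes $(g,|L|,\deg_{\bp}\mathfrak m)$ lexicographically minimal. By (i) and (ii), $f\in\cP$. Minimality of $(g,|L|)$ gives
\[
(V_g-V_g')(x;L)=(U_0+U_0')(x;\emptyset)\cdot(U_g-U'_g)(x;L).
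\]
By minimality of the degree, the coefficient of $\mathfrak m$ in this product is $2Qf$. So $Qf\in\cL$.

Writing $\sigma=\sigma_i^0$, it follows that
\[
(Q-Q\circ\sigma)f=\big(Qf+(Qf)\circ\sigma\big)-(Q\circ\sigma)\,(f+f\circ\sigma)
\]
is holomorphic at $a_i$. As $Q'(a_i)\neq0$, the function $f$ has at most a simple pole at $a_i$, and $f\,\dd X_0/X_0$ has none. This form can thus have a pole only at $z=0$, and that pole is at most simple because $f\in\C[[\bar x]]$. Such a form on $\PP$ is zero, a contradiction.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:unique} and the next two propositions, which are proved in Sections~\ref{sec:curve} and~\ref{sec:tau}.

\begin{prop}\label{prop:curve}
The Taylor series of the $\widetilde W_{g,n}$ solve the loop equations.
\end{prop}

\begin{prop}\label{prop:tau}
The correlators $W_{g,n}$ of $\tau$ solve the loop equations.
\end{prop}

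\section{Proof of the loop equations for the spectral curve}\label{sec:curve}

We use the following general property of the recursion.

\begin{thm}[{\cite{EO}, \cite[Proposition 2.8]{BEO}, \cite[Section 2.2]{BS}}]\label{thm:loop}
Suppose that $X$ and $Y$ are holomorphic at each $b_i$, that $\dd X$ has a simple zero there, and that $\dd Y(b_i)\ne0$. Then the forms defined by~\eqref{eq:TR} are symmetric. For all $g,n\geq0$, the expressions
\[
\omega_{g,n+1}(z,L)+\omega_{g,n+1}(\sigma_i(z),L)\qquad\text{and}\qquad\Omega_g(z,\sigma_i(z);L)
\]
are holomorphic multiples of $\dd X(z)$ and of $\dd X(z)^2$, respectively, near $z=b_i$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Form $U_g$ and $V_g$ from $\widetilde W$. Condition (i) holds because $U_0(x;\emptyset)=H(Z(x))$. Put $x=X(z)$ and $x'=X(z')$, and evaluate the other arguments of the forms at the points $Z(x_j)$. Omitting the factor $\dd x_1\cdots\dd x_n$, we have
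\[
U_g\,\frac{\dd x}{x}=\omega_{g,n+1}(z,L),\qquad
V_g\,\frac{\dd x^2}{x^2}=\big(\Omega_g(z,z';L)-\delta_{g,1}\delta_{n,0}\,\eta\big)\Big|_{z'=z},\qquad
\eta=\frac{\dd x\,\dd x'}{(x-x')^2}.
\]
Fix a monomial in $\bar x_1,\dots,\bar x_n$, and let $f(z)$ be its coefficient in $U_g$ or $V_g$, not yet expanded in $\bp$. It is a polynomial in $z$ and $1/(z\Delta)$ with coefficients holomorphic in $\bp$.

\smallskip\noindent\emph{Step 1: $f+f\circ\sigma_i$ is holomorphic at $b_i$.}
For $U_g$, this is the first property in Theorem~\ref{thm:loop}. For $V_g$, write $\sigma=\sigma_i$ and drop $L$. That same property, applied in $z$ and in $z'$, shows that
\[
\Omega_g(z,z')+\Omega_g(\sigma z,\sigma z')+\Omega_g(z,\sigma z')+\Omega_g(\sigma z,z')-2\delta_{g,1}\delta_{n,0}\,\eta
\]
is a holomorphic multiple of $\dd x\,\dd x'$. Only the term $\omega_{0,2}(z,z')$, present when $(g,n)=(1,0)$, needs a separate check. In a coordinate $w$ with $x=X(b_i)+w^2$, this term is $\dd w\,\dd w'/(w-w')^2$ plus a holomorphic form, and the four sign changes of $\dd w\,\dd w'/(w-w')^2$ add up to $2\eta$. Now set $z'=z$ and remove the two mixed terms by the second property in Theorem~\ref{thm:loop}.

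\smallskip\noindent\emph{Step 2: the coefficients lie in $\cL$.}
Let $\phi$ be any local solution of $X(\phi(z))=X_0(z)$ that is holomorphic in $(z,\bp)$ and is the identity at $\bp=0$. By the chain rule,
\[
f(\phi(z))=\sum_{\bk}\bp^{\bk}f_{\bk}(z),\qquad
f_{\bk}=\prod_{s=1}^{D_1}\frac1{k_s!}\Big(\partial_{p_s}-\frac{\partial_{p_s}X}{X'}\,\partial_z\Big)^{k_s}f\,\Big|_{\bp=0}.
\]
The $f_{\bk}$ are rational and do not depend on where $\phi$ is defined. Taking $\phi=Z\circ X_0$ shows that they are the coefficients of Definition~\ref{def:loop}.

By Step 1, $f+f\circ\sigma_i=h(X;\bp)$ with $h$ holomorphic near $(X_0(a_i),0)$. Fix $z\ne a_i$ close to $a_i$. For small $\bp$, the points $\phi(z)$ and $\phi(\sigma_i^0z)$ are defined and are exchanged by $\sigma_i$. Therefore
\[
\sum_{\bk}\bp^{\bk}\big(f_{\bk}(z)+f_{\bk}(\sigma_i^0z)\big)=h(X_0(z);\bp),
\]
and $f_{\bk}\in\cL$. In particular (iii) holds.

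\smallskip\noindent\emph{Step 3: there are no other poles.}
Let $f$ come from $U_g$, and let $e\notin\{0,a_1,\dots,a_\nu\}$. The function $X^{\gamma_e}$ is holomorphic in $(z,\bp)$ near $(e,0)$. By~\eqref{eq:coord}, the equation $X^{\gamma_e}\circ\phi=X_0^{\gamma_e}$ defines $\phi$ on a full neighbourhood of $e$, where
\[
\sum_{\bk}\bp^{\bk}f_{\bk}\,\dd X_0/X_0=\phi^*(f\,\dd X/X).
\]
If $(g,n)\neq(0,0)$, the form $f\,\dd X/X$ has poles only at $0$ and the $b_i$, so every term on the left is holomorphic at $e$.

There remains $f=H$, for which we must show that $(H\circ\phi-Q)\,\dd X_0/X_0$ is holomorphic at $e$. This is clear except in the following two cases.

Suppose $1+u_cQ(e)=0$. Then $\phi(e)$ is the root of $A^{(c)}$ near $e$, and~\eqref{eq:GH} gives $H(\phi(e))=-1/u_c=Q(e)$. This cancels the simple pole of $\dd X_0/X_0$.

Suppose $e=\infty$, and put $w=X^\vee(\phi(z))$. Since $G'(y)/G(y)=O(1/y)$, equations~\eqref{eq:H} and~\eqref{eq:GH} give, as $w\to\infty$,
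\[
H(\phi(z))=Q(w)+O(1/w),\qquad X_0(z)=\frac{G(H(\phi(z)))}{w}=X_0(w)\big(1+O(w^{-D_2-1})\big).
\]
If $\kappa\neq0$, then $z=w(1+O(w^{-D_2-1}))$; no root of unity appears, by continuity in $\bp$. So $H\circ\phi-Q=O(1/z)$, which again cancels the simple pole. If $\kappa=0$, then $D_2=1$ and $X_0$ is a local coordinate, so $z=w+O(1)$. In that case both $H\circ\phi-Q$ and $\dd X_0/X_0$ are holomorphic at $\infty$. This proves (ii).
\end{proof}

\section{Proof of the loop equations for the tau function}\label{sec:tau}

In this section all the $p_k$, $k\geq1$, are indeterminates, and $p_\lambda=\prod_sp_{\lambda_s}$. Set
\[
T_0(x)=P(x)+\hbar^2x\nabla_x\log\tau,\qquad T_1(x)=\tfrac12\big(T_0(x)^2+\hbar^4x^2\nabla_x^2\log\tau\big).
\]
Applying $[\hbar^{2g}]\nabla_{x_1}\cdots\nabla_{x_n}$ to $T_0$ and $2T_1$, and setting $p_k=0$ for $k>D_1$, gives $U_g$ and $V_g$. Proposition~\ref{prop:tau} therefore follows from these statements:
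\begin{equation}\label{eq:goal}
\begin{gathered}
[\hbar^0p_\emptyset]\,T_0=Q,\qquad[\hbar^0p_\emptyset]\,T_1=Q^2/2,\\
[\hbar^{2g}p_\lambda]\,T_0\in\cP\quad\text{and}\quad[\hbar^{2g}p_\lambda]\,T_1\in\cL\qquad\text{for }(g,\lambda)\ne(0,\emptyset).
\end{gathered}
\end{equation}

\subsection{A residue test}

\begin{lem}\label{lem:test}
Let $f\in\C((\bar x))$. Let $\alpha_v\in\C(z)[v]\,\dd z$ satisfy $[x^{-k}]f=\Res_{z=0}X_0^k\alpha_k$ for all $k\in\mathbb Z$. For $e\in\PP\setminus\{0\}$, consider the condition
\begin{equation}\label{eq:test}
\Res_{z=e}X_0^v\,\alpha_v=0\qquad\text{for all }v\in\gamma_e\mathbb N .
\end{equation}
If it holds at every $a_i$, then $f\in\cL$. If it holds at every $e\neq0$, then $f\in\cP$.
\end{lem}
\begin{proof}
The identity $vX_0^v\,h\,\dd X_0/X_0=\dd(X_0^vh)-X_0^v\,\dd h$ lowers the degree in $v$ modulo exact forms. Iterating it gives $f_*\in\C(z)$ and $h_v\in\C(z)[v]$ such that
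\[
X_0^v\alpha_v=-X_0^vf_*\,\dd X_0/X_0+\dd(X_0^vh_v).
\]
The last term has no residue at a point where $X_0^v$ is meromorphic. Taking residues at $0$ gives $[x^{-k}]f=[x^{-k}]f_*$ for all $k$, so $f=f_*$ is rational.

Put $\zeta=X_0^{\gamma_e}$. Condition~\eqref{eq:test} now says that $f\,\dd X_0/X_0$ has zero residue at $e$ against every polynomial in $\zeta$, in particular against every power of $\zeta-\zeta(e)$. If $e$ is not one of the $a_i$, the form is therefore holomorphic at $e$, by~\eqref{eq:coord}. If $e=a_i$, write $X_0=X_0(a_i)+w^2$. The condition then says that no negative even power of $w$ occurs in $f/X_0$, so $f+f\circ\sigma_i^0$ is holomorphic.
\end{proof}

\subsection{The moments of $T_0$ and $T_1$}

Encode a partition $\mu$ by the set $\{\mu_s-s+\frac12\}_{s\ge1}$. For $i\ne j$ in $\mathbb Z+\frac12$, let $E_{ij}s_\mu=\pm s_\lambda$ if $\lambda$ is obtained by replacing the element $j$ of this set by a non-element $i$, and let $E_{ij}s_\mu=0$ if this is impossible. The sign is the parity of the number of elements between $i$ and $j$. Let $E_{ii}$ multiply $s_\mu$ by $1$ if $i>0$ is in the set, by $-1$ if $i<0$ is not in it, and by $0$ otherwise.

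Put $S(y)=(e^{y/2}-e^{-y/2})/y$. With the $E_{ij}$ acting on the basis $s_\mu(\bp/\hbar)$, the boson--fermion correspondence (\cite{MJD}; in this form, \cite[Section 2]{BDKS1}) reads
\begin{equation}\label{eq:BF}
\begin{split}
\Gamma^{\bp}(x)&\coloneqq\exp\Big(\eps\sum_{k\ge1}S(k\eps\hbar)\,p_kx^k\Big)\exp\Big(\eps\hbar^2\sum_{k\ge1}S(k\eps\hbar)\,k\,x^{-k}\partial_{p_k}\Big)\\
&=1+\eps\hbar\,S(\eps\hbar)\sum_{i,j}x^{i-j}\,e^{\eps y_{ij}}E^{\bp}_{ij},\qquad\qquad y_{ij}=\hbar\,\frac{i+j}2 .
\end{split}
\end{equation}

We apply the same operator in the variables $\bq$, and specialise $\bq$ afterwards. Define series $R_\ell(z)$ by
\begin{equation}\label{eq:R}
\begin{split}
1+\sum_{\ell\ge0}\eps^{\ell+1}R_\ell(z)&=e^{-\eps Q(z)}\,\frac{\Gamma^{\bq}(z)\tau}{\tau}\\
&=\exp\Big(\eps\sum_k\big(S(k\eps\hbar)-1\big)q_kz^k\Big)\cdot\frac{\tau\big|_{q_k\mapsto q_k+\eps\hbar^2kS(k\eps\hbar)z^{-k}}}{\tau}.
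\end{split}
\end{equation}
The coefficient of each $p_\lambda$ in~\eqref{eq:R} lies in $\C[\eps,z,z^{-1}]((\hbar))$. At $\bp=0$ we have $R_\ell=O(\hbar^2)$. Moreover,
\begin{equation}\label{eq:degR}
\deg_zR_\ell<\ell D_2 .
\end{equation}
Indeed, the second factor in~\eqref{eq:R} is $1+O(1/z)$, which settles the monomials that take $1$ from the first factor. The exponent in the first factor is divisible by $\eps^3$. A monomial coming from its $s$-th power, $s\ge1$, thus has $\ell\ge3s-1>s$, and its degree in $z$ is at most $sD_2$.

For $k\ge0$, let
\[
G_k(y)=\prod_{s=1}^kG\big(y+\hbar(s-\tfrac{k+1}2)\big),\qquad G_{-k}=1/G_k .
\]
For $\beta\in\{0,1\}$ and $k\in\mathbb Z$, let $\Phi_k(y)=S(\hbar\partial_y)^{-1}\big(y^\beta G_k(y)\big)$, expanded in powers of $\hbar$.

\begin{lem}[Moments]\label{lem:moments}
For $\beta\in\{0,1\}$ and all $k\in\mathbb Z$,
\begin{equation}\label{eq:moments}
[x^{-k}]\,T_\beta=[z^k]\int_0^{Q(z)}\Phi_k(y)\,\dd y\ +\ [z^k]\sum_{\ell\ge0}\Phi_k^{(\ell)}(Q(z))\,R_\ell(z).
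\end{equation}
\end{lem}
\begin{proof}
In the Schur basis, $E_{ji}$ is the transpose of $E_{ij}$. For $i>j$, the operator $E_{ij}$ adds a ribbon whose boxes have contents $j+\frac12,\dots,i-\frac12$. Hence $E^{\bp}_{ji}\tau=G_{i-j}(y_{ij})\,E^{\bq}_{ij}\tau$ for all $i,j$.

The first line of~\eqref{eq:BF} gives $T_\beta=[\eps^{\beta+1}]\,\Gamma^{\bp}(x)\tau/\tau$. The second line then gives
\[
[x^{-k}]\,T_\beta=\hbar\sum_{i-j=k}y_{ij}^\beta\,\frac{E_{ji}^{\bp}\tau}{\tau}
=\hbar\sum_{i-j=k}\psi(y_{ij})\,\frac{E_{ij}^{\bq}\tau}{\tau},\qquad\psi(y)=y^\beta G_k(y).
\]
On the other hand, \eqref{eq:BF} in the variables $\bq$, together with~\eqref{eq:R}, gives
\[
\hbar\sum_{i-j=k}e^{\eps y_{ij}}\,\frac{E_{ij}^{\bq}\tau}{\tau}
=[z^k]\,\frac1{S(\eps\hbar)}\Big(\int_0^{Q}e^{\eps y}\,\dd y+\sum_{\ell\geq 0}\eps^\ell e^{\eps Q}R_\ell\Big).
\]
The coefficient of each $p_\lambda$ here lies in $\C[\eps]((\hbar))$, so we may apply the linear map $\eps^s\mapsto\psi^{(s)}(0)$. It sends $e^{\eps y}$ to $\psi(y)$, and $\eps^\ell e^{\eps y}/S(\eps\hbar)$ to $\Phi_k^{(\ell)}(y)$.
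\end{proof}

The dependence on $k$ is explicit. Summing the shifts in $\log G_k$ gives, for all $k\in\mathbb Z$,
\begin{equation}\label{eq:Gk}
G_k=\exp\Big(k\,\frac{S(k\hbar\partial_y)}{S(\hbar\partial_y)}\log G\Big).
\end{equation}
It follows that
\[
\Phi_k^{(\ell)}(y)=G(y)^k\sum_{h\ge0}\hbar^{2h}\varphi_{\ell,h}(k,y),
\]
where $\varphi_{\ell,h}(v,y)$ is a polynomial in $v$, in $y$ and in the derivatives of $\log G$. Its finite poles in $y$ are thus among the $-1/u_c$. Every power of $\hbar$ comes with one derivative, and $(\log G)^{(s)}=O(y^{-s})$, so
\begin{equation}\label{eq:decay}
\varphi_{\ell,h}(v,y)=O(y^{-\ell-2h})\quad\text{as }y\to\infty,\qquad\text{when }\beta=0 .
\end{equation}
Finally, $\varphi_{0,0}=y^\beta$. Since $\Phi_0=y^\beta$, the polynomial $\varphi_{0,h}$ is divisible by $v$ for $h\ge1$.

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:tau}]
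We prove~\eqref{eq:goal} by extracting $[\hbar^{2g}p_\lambda]$ in~\eqref{eq:moments}. The integral contributes only when $\lambda=\emptyset$. Its contribution is zero for $k=0$, and for $k\ne0$ an integration by parts turns it into
\begin{equation}\label{eq:first}
\frac1k\Res_{z=0}X_0^k\,\varphi_{0,g}(k,Q)\,\dd Q .
\end{equation}

If $(g,\lambda)=(0,\emptyset)$, the sum in~\eqref{eq:moments} does not contribute. A second integration by parts shows that~\eqref{eq:first} equals $[x^{-k}]\,Q^{\beta+1}/(\beta+1)$, which also vanishes for $k=0$. This is the first line of~\eqref{eq:goal}.

Otherwise, Lemma~\ref{lem:test} applies to $[\hbar^{2g}p_\lambda]\,T_\beta$ with $\alpha_v=\alpha'_v+\alpha''_v$, where
\[
\alpha_v'=\delta_{\lambda,\emptyset}\,\frac{\varphi_{0,g}(v,Q)}{v}\,\dd Q,\qquad
\alpha_v''=[\hbar^{2g}p_\lambda]\sum_{\ell,h}\hbar^{2h}\varphi_{\ell,h}(v,Q)\,R_\ell\,\frac{\dd z}z .
\]
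The second expression is a finite sum. The value $k=0$ is correctly represented, because $\alpha_0'$ is holomorphic at $z=0$.

Both forms are holomorphic at each $a_i$. So~\eqref{eq:test} holds there, and the coefficient lies in $\cL$ for both values of $\beta$. It remains to check~\eqref{eq:test} at the other points when $\beta=0$.

\emph{At $e=\infty$.} By~\eqref{eq:degR} and~\eqref{eq:decay}, we have $\alpha_v'=O(Q^{-2})\,\dd Q$ and $\alpha''_v=O(z^{-2})\,\dd z$. Both forms are holomorphic at $\infty$, and so is $X_0^v$ for $v\in\gamma_\infty\mathbb N$.

\emph{At $e\in\C^*$.} Here $\gamma_e=\pm1$, and $G^{\gamma_e}$ is holomorphic at $y=Q(e)$. For $v\in\gamma_e\mathbb N$, the series $G_v$ is a product of shifts of $G^{\gamma_e}$. So each function
\[
X_0^v\,\varphi_{\ell,h}(v,Q)=z^{-v}\,[\hbar^{2h}]\,\Phi_v^{(\ell)}(Q)
\]
is holomorphic at $e$. This settles $\alpha''_v$, and also $\alpha_v'$ for $v\ne0$.

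For $\alpha'_0$, expand~\eqref{eq:Gk} to first order in the exponent: $\Phi_v=1+v\,S(\hbar\partial_y)^{-2}\log G+O(v^2)$. So $\alpha_0'$ is zero or a constant multiple of $(\log G)^{(2g)}(Q)\,\dd Q$ with $g\ge1$. This is the differential of a rational function, and it has no residues.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
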